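\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\d{\mathrm{d}}
\def\cE{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{Ulam floating bodies and covariances of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ulam floating body $\cE_\alpha(K)$ of a convex body $K\subseteq\R^n$ consists of the barycenters of the parts of $K$ with relative volume $\alpha$. Molchanov and Turin conjectured that $\cE_\alpha(K+L)\subseteq\cE_\alpha(K)+\cE_\alpha(L)$. We disprove the conjecture in every dimension $n\geq2$ and at every level $\alpha\in(0,1)$. It fails for every pair of non-homothetic ellipsoids, and every convex body belongs to a pair for which it fails. For origin-symmetric bodies, we find the exact dilation factor and the exact change of level that restore the inclusion. The factor grows linearly in $n$. The opposite inclusion needs the same factor, up to a multiple of four, because adding a summand can make a marginal much more concentrated. Sums of segments behave differently. We prove that the covariance matrix of a zonotope dominates the sum of the covariance matrices of its segments, through an identity with a nonnegative remainder. As a consequence, a zonotope with $N$ segments and identity covariance has radius at most $\sqrt{N+2n}$, with equality for the cube.
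\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Central regions describe a distribution on $\R^n$ by a nested family of convex sets. One way to obtain such a family is to reweight the distribution by densities bounded by $1/\alpha$ and collect the resulting means. This gives the zonoid trimmed regions of \cite{KM97}, whose support functions are expected shortfalls in the sense of \cite{AT02}. For the uniform distribution on a convex body $K$, the region is the Ulam floating body of \cite{HSW19}, which we denote by $\cE_\alpha(K)$. It is a special case of the measure-generated sets of \cite{HS19} and a relative of the convex floating body of \cite{SW90}.

These regions are subadditive in the underlying random vector. The region of $\xi+\eta$ lies in the Minkowski sum of the regions of $\xi$ and $\eta$, whatever the dependence between the two vectors. \cite{MT21} developed a general theory of such sets and considered the corresponding property for convex bodies. In Section 6.4 of the arXiv version of their paper, they observe that it holds on the line and conjecture, on the basis of computed examples, that
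\begin{equation}\label{eq:conj}
\cE_\alpha(K+L)\subseteq\cE_\alpha(K)+\cE_\alpha(L).
\end{equation}
The property for random vectors does not give \eqref{eq:conj}. It would do so if a uniform point of $K+L$ could be written as the sum of a uniform point of $K$ and a uniform point of $L$, but such a coupling need not exist.

We are not aware of a previous resolution of this conjecture. The aim of this paper is to resolve it and to determine which relations between the two sides of \eqref{eq:conj} do hold.

We first show that the conjecture is false. A single counterexample is elementary, and we give one in the plane. The failure is also far from exceptional. Two ellipsoids satisfy \eqref{eq:conj} only when they are homothetic (Theorem \ref{th:ell}). Moreover, for every convex body $K$ there is a cylinder $L$ for which no translation of the right-hand side repairs the inclusion (Theorem \ref{th:all}).

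We then measure the failure for origin-symmetric bodies. Theorem \ref{th:sharp} gives the smallest dilation of the right-hand side that makes \eqref{eq:conj} true; at $\alpha=1/2$ it equals $(n+1)/2$. One might expect the opposite inclusion to hold with an absolute constant. Theorem \ref{th:rev} shows that it also requires a factor of order $n$. The example behind this result has a marginal whose variance drops by a factor of order $n^2$ when a summand is added.

Our main positive result concerns sums of segments. Theorem \ref{th:zon} shows that the covariance matrix of a zonotope is at least the sum of the covariance matrices of its segments. The proof tiles the zonotope by parallelepipeds and groups the cross terms according to sets of $n+2$ generators. Each group turns out to be the integral of a square. For $N$ segments, this improves the factor in the opposite inclusion to order $\sqrt N$ whenever $N\ll n^2$. It also bounds the radius of a zonotope with identity covariance by $\sqrt{N+2n}$. For general convex bodies, the sharp bound is $\sqrt{n(n+2)}$; see \cite{KLS95}. We thus obtain the optimal order $\sqrt n$ for all zonotopes with $O(n)$ segments. Whether this order holds for any number of segments appears to be open, and we do not settle that question.

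Section \ref{sec:pre} collects the definitions and the one-dimensional laws used for comparison. Section \ref{sec:fail} disproves the conjecture, Section \ref{sec:corr} gives the corrected inclusions, and Section \ref{sec:zon} treats zonotopes. All proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

An inclusion between Ulam floating bodies is a family of inequalities between one-dimensional marginals, one for each direction. This section makes that reduction explicit and records the extreme marginals of a symmetric body.

\subsection{General notation}

Throughout, $n\geq2$. A \emph{convex body} is a compact convex subset of $\R^n$ with nonempty interior, and it is \emph{symmetric} if $K=-K$. We write $|K|$ for volume, $B^n$ for the Euclidean unit ball, $e_1,\dots,e_n$ for the standard basis, and $K|F$ for the orthogonal projection of $K$ onto a subspace $F$. The support function is $h(K,u)=\max_{x\in K}\ip xu$. It is additive under Minkowski addition, and inclusion of compact convex sets is equivalent to the pointwise order of their support functions.

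For a compact convex set $K$, let $\xi_K$ be uniformly distributed on $K$ with respect to Lebesgue measure on its affine hull. If $K$ is a convex body and $u\neq0$, Brunn's theorem states that the density $f$ of $\ip{\xi_K}u$ has $f^{1/(n-1)}$ concave on its support. In particular, $f$ is log-concave. See \cite{S14} for these facts.

\subsection{Average quantiles and Ulam floating bodies}

Let $X$ be a bounded random variable with quantile function $q_X$, and let $\alpha\in(0,1)$. The \emph{average quantile}, or expected shortfall, of $X$ is
$$\mathsf e_\alpha(X)=\frac1\alpha\int_0^\alpha q_X(1-s)\,\d s.$$
It has the standard representations
\begin{equation}\label{eq:dual}
\mathsf e_\alpha(X)=\max\left\{\E[\gamma X]:0\leq\gamma\leq\frac1\alpha,\ \E\gamma=1\right\}=\min_{m\in\R}\left\{m+\frac1\alpha\E(X-m)_+\right\};
\end{equation}
see \cite{FS16}. The last expression shows that $\mathsf e_\alpha$ is increasing in the convex order $\leq_{\rm cx}$. It is also continuous under convergence in distribution of uniformly bounded variables. If $X$ is symmetric, then
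\begin{equation}\label{eq:sym}
\alpha\,\mathsf e_\alpha(X)=(1-\alpha)\,\mathsf e_{1-\alpha}(X)\quad\text{and}\quad \mathsf e_{1/2}(X)=\E|X|.
\end{equation}

\begin{definition}
For $\alpha\in(0,1)$, the \emph{Ulam floating body} of a compact convex set $K$ is
$$\cE_\alpha(K)=\left\{\E[\gamma\,\xi_K]:0\leq\gamma\leq1/\alpha,\ \E\gamma=1\right\}.$$
\end{definition}

This set is compact and convex, and \eqref{eq:dual} gives
\begin{equation}\label{eq:supp}
h(\cE_\alpha(K),u)=\mathsf e_\alpha(\ip{\xi_K}u),~~u\in\R^n.
\end{equation}
The map $\cE_\alpha$ commutes with invertible affine maps. Hence \eqref{eq:conj} holds with equality when $K$ and $L$ are positively homothetic.

\subsection{Three reference laws}

Let $U$ be uniform on $[-1,1]$. Let $S_n$ and $T_n$ have densities on $[-1,1]$ proportional to $(1-t^2)^{(n-1)/2}$ and $(1-|t|)^{n-1}$, respectively. These are the axial marginals of a cylinder, a ball and a double cone in $\R^n$. We have $\mathsf e_\alpha(U)=1-\alpha$. For $\alpha\leq1/2$,
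\begin{equation}\label{eq:tau}
\tau_{n,\alpha}:=\mathsf e_\alpha(T_n)=\frac1\alpha\int_0^\alpha\left(1-(2s)^{1/n}\right)\d s=1-\frac{n}{n+1}(2\alpha)^{1/n}.
\end{equation}
The values of $\tau_{n,\alpha}=\mathsf e_\alpha(T_n)$ for $\alpha>1/2$ follow from \eqref{eq:sym}.

Comparing a marginal with those of the cylinder and the cone is a classical device; see \cite{MP89}. In our setting it reads as follows.

\begin{proposition}\label{pr:sand}
Every symmetric convex body $K$ satisfies $\tau_{n,\alpha}K\subseteq\cE_\alpha(K)\subseteq(1-\alpha)K$.
\end{proposition}

\section{Failure of subadditivity}\label{sec:fail}

We begin with an example that can be checked by hand. We then show that the conjecture fails among ellipsoids, and that no choice of the first summand can save it.

\begin{example}\label{ex:oct}
Let $K=\{x\in\R^2:|x_1|+|x_2|\leq1\}$, $L=[-1,1]^2$, $\alpha=1/2$ and $u=e_2$. By \eqref{eq:sym} and \eqref{eq:supp}, the right-hand side of \eqref{eq:conj} has support value $1/3+1/2=5/6$. The octagon $K+L$ has half-width $\min\{2,3-t\}$ at height $t\in[0,2]$. Therefore,
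$$h(\cE_{1/2}(K+L),e_2)=\frac{\int_0^2t\min\{2,3-t\}\,\d t}{\int_0^2\min\{2,3-t\}\,\d t}=\frac{19}{21}>\frac56.$$
\end{example}

\subsection{Sums of ellipsoids}

The Ulam floating body of a centered ellipsoid is its dilate by the factor $\mathsf e_\alpha(S_n)$. For two ellipsoids, the conjecture therefore says that no normalized marginal of their sum is more spread out than that of a ball. Along every common principal axis, the opposite is true.

\begin{theorem}\label{th:ell}
Let $K,L\subseteq\R^n$ be non-homothetic ellipsoids centered at the origin. There are $n$ linearly independent vectors $u$ such that
$$h(\cE_\alpha(K+L),u)>h(\cE_\alpha(K),u)+h(\cE_\alpha(L),u),~~\alpha\in(0,1).$$
Consequently, two ellipsoids satisfy \eqref{eq:conj} if and only if they are homothetic.
\end{theorem}

In particular, smoothness, symmetry and closeness to the ball do not suffice for \eqref{eq:conj}, even when they are assumed together.

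\begin{remark}
The directions in Theorem \ref{th:ell} do not depend on $\alpha$. Thus the strict inequality persists when $\mathsf e_\alpha$ is replaced by a mixture $\int\mathsf e_\alpha\,\nu(\d\alpha)$, where $\nu$ is a probability measure on $(0,1)$. The choice $\nu(\d\alpha)=m(m-1)\alpha(1-\alpha)^{m-2}\d\alpha$ gives the expected maximum of $m\geq2$ independent copies. Hence the expected convex hull of $m$ uniform points is not subadditive either.
\end{remark}

\subsection{Arbitrary summands}

A summand that is long in some directions and thin in the others acts on marginals like a projection. If it is thin in only one direction, the marginal of the sum in that direction is nearly uniform. This produces a counterexample from any convex body.

\begin{theorem}\label{th:all}
For every convex body $K$ and every $\alpha\in(0,1)$, there is a symmetric cylinder $L$ such that $\cE_\alpha(K+L)$ is not contained in any translate of $\cE_\alpha(K)+\cE_\alpha(L)$.
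\end{theorem}

\section{Corrected inclusions}\label{sec:corr}

There are two natural ways to weaken \eqref{eq:conj}: dilate one side, or use different levels on the two sides. We study both, for the conjectured inclusion and for its opposite. Define
$$c_{n,\alpha}=\frac{1-\alpha}{\tau_{n,\alpha}}.$$
By \eqref{eq:sym} and \eqref{eq:tau}, we have $c_{n,\alpha}=c_{n,1-\alpha}$ and $c_{n,1/2}=(n+1)/2$. For fixed $\alpha\leq1/2$,
$$c_{n,\alpha}\sim\frac{(1-\alpha)\,n}{1+\log(1/(2\alpha))}\quad\text{as }n\to\infty.$$

\subsection{The conjectured direction}

The estimate given by Proposition \ref{pr:sand} turns out to be exact.

\begin{theorem}\label{th:sharp}
Let $\alpha,\beta\in(0,1)$ and $c>0$. The inclusion
\begin{equation}\label{eq:gen}
\cE_\alpha(K+L)\subseteq c\,\big(\cE_\beta(K)+\cE_\beta(L)\big)
\end{equation}
holds for all symmetric convex bodies $K,L\subseteq\R^n$ if and only if $c\,\tau_{n,\beta}\geq1-\alpha$. In particular:
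\begin{enumerate}[(i)]
\item for $\beta=\alpha$, the smallest valid factor is $c=c_{n,\alpha}$;
\item for $c=1$ and $\alpha\leq n/(n+1)$, the largest valid level is $\beta=\frac12\left(\frac{n+1}{n}\,\alpha\right)^n$.
\end{enumerate}
\end{theorem}

Thus, at a fixed level, the conjecture can be repaired only by a dilation that is linear in the dimension or by a level that is exponentially small in the dimension.

\subsection{The opposite direction}

In the examples so far, addition spreads a marginal out. It can also concentrate a marginal, and by nearly as much.

\begin{theorem}\label{th:rev}
Let $c^*_{n,\alpha}$ be the smallest $c$ such that
$$\cE_\alpha(K)+\cE_\alpha(L)\subseteq c\,\cE_\alpha(K+L)$$
for all symmetric convex bodies $K,L\subseteq\R^n$. Then $c_{n,\alpha}/4\leq c^*_{n,\alpha}\leq c_{n,\alpha}$.
\end{theorem}

\begin{example}\label{ex:var}
The lower bound uses the convex hull $K$ of two cubes lying in complementary coordinate subspaces, each of dimension about $n/2$. The first coordinate of $\xi_K$ has variance bounded below by an absolute constant. A suitable projection of $K$ is a double cone of dimension about $n/2$, in which the same coordinate has variance of order $n^{-2}$. Adding a body that is long in the discarded directions transfers this small variance to $K+L$. Hence no absolute constant $c>0$ satisfies $\Cov(\xi_{K+L})\succeq c\Cov(\xi_K)$ for all symmetric bodies, where $\succeq$ denotes the positive semidefinite order.
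\end{example}

The opposite inclusion does hold without dilation if the level is adjusted by the deficit in the Brunn--Minkowski inequality. The next statement follows directly by applying that inequality to caps, and it needs no symmetry.

\begin{proposition}\label{pr:BM}
For convex bodies $K,L$, let $\kappa=|K+L|/(|K|^{1/n}+|L|^{1/n})^n\geq1$. Then
$$\cE_\alpha(K)+\cE_\alpha(L)\subseteq\cE_{\alpha/\kappa}(K+L),~~\alpha\in(0,1),$$
with equality when $K$ and $L$ are positively homothetic.
\end{proposition}

\section{Sums of segments}\label{sec:zon}

Example \ref{ex:var} rules out any general superadditivity of covariances. We now show that superadditivity holds when all summands are segments, and we use it to improve the opposite inclusion.

\subsection{A covariance inequality}

Let $v_1,\dots,v_N$ be nonzero vectors spanning $\R^n$, and let $Z=\sum_{i=1}^N[-v_i,v_i]$. Call $B\subseteq\{1,\dots,N\}$ a \emph{basis} if $(v_i)_{i\in B}$ is a basis of $\R^n$. Put
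$$D_B=|\det(v_i)_{i\in B}|,\qquad D=\sum_BD_B,\qquad p_i=\frac1D\sum_{B\ni i}D_B,$$
where the sums run over bases. Then $0\leq p_i\leq1$ and $\sum_ip_i=n$.

\begin{theorem}\label{th:zon}
We have
$$\Cov(\xi_Z)\succeq\sum_{i=1}^N\left(1-\frac23p_i\right)v_iv_i^\top\succeq\sum_{i=1}^N\Cov\big(\xi_{[-v_i,v_i]}\big).$$
The first inequality is an equality when $N\leq n+1$.
\end{theorem}

The difference in the first inequality is given exactly by \eqref{eq:ident} in Appendix \ref{app:zon}. The proof combines two classical tools: the tiling of a zonotope by parallelepipeds \citep{S74}, and the conditional negative definiteness of $|s-t|$ \citep{S38}. Exact second-moment formulas for a special class of zonotopes, the Voronoi cells associated with metric graphs, were obtained by \cite{JS23}. Theorem \ref{th:zon} places no condition on the generators.

\subsection{Radius and floating bodies}

The Cauchy--Schwarz inequality turns Theorem \ref{th:zon} into a bound on the support function.

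\begin{corollary}\label{co:zon}
For every $u\in\R^n$,
\begin{equation}\label{eq:rad}
h(Z,u)^2\leq(N+2n)\,\E\ip{\xi_Z}u^2.
\end{equation}
In particular, $Z\subseteq\sqrt{N+2n}\,B^n$ whenever $\Cov(\xi_Z)$ is the identity matrix. Moreover,
\begin{equation}\label{eq:zonrev}
\sum_{i=1}^N\cE_\alpha([-v_i,v_i])\subseteq\sqrt{2(N+2n)}\;\cE_\alpha(Z),~~\alpha\in(0,1).
\end{equation}
\end{corollary}

\begin{example}
Let $Z=[-1,1]^n$ and $u=(1,\dots,1)$. Then $N=n$, $h(Z,u)=n$ and $\E\ip{\xi_Z}u^2=n/3$, so \eqref{eq:rad} is an equality. By \eqref{eq:dual} and the Cauchy--Schwarz inequality, $\mathsf e_\alpha(\ip{\xi_Z}u)\leq\sqrt{n(1-\alpha)/(3\alpha)}$. The left-hand side of \eqref{eq:zonrev} has support value $(1-\alpha)n$. Hence the factor in \eqref{eq:zonrev} cannot be smaller than $\sqrt{3n\alpha(1-\alpha)}$ when $N=n$.
\end{example}

Zonotopes with few segments are important in sparsification and vector balancing; see \cite{HRR23}. For $N=O(n)$, Corollary \ref{co:zon} gives a radius of order $\sqrt n$. This order is optimal, because identity covariance implies $\E|\xi_Z|^2=n$.

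\section{Conclusion}

Ulam floating bodies are not subadditive under Minkowski addition in any dimension $n\geq2$, and the failure already occurs for any two non-homothetic ellipsoids. For symmetric bodies, we determined all pairs of a dilation and a level that restore the inclusion. The opposite inclusion requires a dilation of the same order $n$. For sums of segments, covariances are superadditive, and a dilation of order $\sqrt N$ is enough.

Two questions remain. Theorem \ref{th:rev} determines $c^*_{n,\alpha}$ only up to a factor of four. Also, the proof of \eqref{eq:rad} discards the nonnegative remainder in \eqref{eq:ident}. A lower bound on that remainder might remove the dependence on $N$ and extend the radius bound to all zonoids.

\newpage
\appendix
\begin{center}
\Large Appendices: Proofs
\end{center}

\section{Auxiliary results and the proof for Section \ref{sec:pre}}

\begin{lemma}\label{le:cross}
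Let $X$ and $Y$ be symmetric random variables on $[-1,1]$ whose densities $f_X$ and $f_Y$ are positive and continuous on $(-1,1)$. If $f_Y/f_X$ is nondecreasing on $[0,1)$, then $\mathsf e_\alpha(X)\leq\mathsf e_\alpha(Y)$ for all $\alpha\in(0,1)$. The inequality is strict if the ratio is not constant.
\end{lemma}

\begin{proof}
Both densities have integral $1/2$ on $[0,1)$. If the ratio is constant, the two laws coincide. Otherwise, the ratio is less than $1$ near $0$ and greater than $1$ near $1$, and $f_Y-f_X$ changes sign once on $[0,1)$. Hence $\P(Y>t)>\P(X>t)$ for $t\in(0,1)$, and so $q_Y(s)>q_X(s)$ for $s\in(1/2,1)$. This proves the claim for $\alpha\leq1/2$. The other levels follow from \eqref{eq:sym}.
\end{proof}

\begin{lemma}\label{le:proj}
Let $K$ be a convex body, $F\neq\{0\}$ a subspace, and $u\in F$. For $R>0$, define the symmetric convex body
$$L_R=R\,(B^n\cap F^\perp)+R^{-1}(B^n\cap F).$$
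For all $\alpha\in(0,1)$, as $R\to\infty$,
$$h(\cE_\alpha(K+L_R),u)\to\mathsf e_\alpha(\ip{\xi_{K|F}}u)\quad\text{and}\quad h(\cE_\alpha(L_R),u)\to0.$$
\end{lemma}

\begin{proof}
The second limit follows from $|\ip{\xi_{L_R}}u|\leq|u|/R$. For the first, let $A_R$ be the linear map that is the identity on $F$ and multiplication by $1/R$ on $F^\perp$. Since $\ip{A_Rx}u=\ip xu$, the bodies $K+L_R$ and $A_R(K+L_R)$ have the same marginal in direction $u$. In the Hausdorff metric,
$$A_R(K+L_R)=A_RK+(B^n\cap F^\perp)+R^{-1}(B^n\cap F)\to(K|F)+(B^n\cap F^\perp).$$
The limit is a convex body, so the uniform distributions converge. It is also a product, so its marginal in direction $u$ is that of $K|F$. Now apply \eqref{eq:supp} and the continuity of $\mathsf e_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sand}]
Normalize $u$ so that $h(K,u)=1$, and let $f$ be the density of $X=\ip{\xi_K}u$. The function $\phi=f^{1/(n-1)}$ is even, concave and nonnegative on $[-1,1]$. Hence $\phi$ is nonincreasing on $[0,1)$, and $\phi(t)/(1-t)$ is nondecreasing there. Two applications of Lemma \ref{le:cross} give $\mathsf e_\alpha(T_n)\leq\mathsf e_\alpha(X)\leq\mathsf e_\alpha(U)$. The claim follows from \eqref{eq:supp}.
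\end{proof}

\section{Proofs for Section \ref{sec:fail}}

\begin{proof}[Proof of Theorem \ref{th:ell}]
After a linear change of coordinates, $K=B^n$ and $L=\{x:\sum_ix_i^2/a_i^2\leq1\}$, where the numbers $a_i>0$ are not all equal. We prove the inequality for $u=e_n$; the same argument applies to every coordinate vector. Put $M=K+L$ and $H=h(M,e_n)=1+a_n$. All three bodies are invariant under changes of sign of the coordinates. Hence each of them contains $x$ whenever it contains a point $y$ with $|x_i|\leq|y_i|$ for all $i$.

For $\lambda\in[0,1]$, define $x\oplus_\lambda x'$ coordinatewise by
$$(x\oplus_\lambda x')_i=\big(\lambda x_i^2+(1-\lambda)x_i'^2\big)^{1/2}.$$
Both $K$ and $L$ are closed under this operation. If $x=k+l$ and $x'=k'+l'$, with $k,k'\in K$ and $l,l'\in L$, then the triangle inequality in $\R^2$ gives
$$0\leq x\oplus_\lambda x'\leq(k\oplus_\lambda k')+(l\oplus_\lambda l')$$
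coordinatewise. Thus $M$ is closed under the operation as well.

For $t\in[0,1)$, let $M_t=\{y\in\R^{n-1}:(y,Ht)\in M\}$. Take $0\leq t<t'<1$ and $y\in M_t$, and set $\lambda=(1-t'^2)/(1-t^2)$. Since $\lambda t^2+1-\lambda=t'^2$, the point $(y,Ht)\oplus_\lambda(0,H)$ equals $(\sqrt\lambda\,y,Ht')$ up to signs. Therefore $\sqrt\lambda\,M_t\subseteq M_{t'}$. In other words, the sets $M_t/\sqrt{1-t^2}$ increase with $t$. It follows that the ratio of the density of $\ip{\xi_M}{e_n}/H$ to the density of $S_n$ is nondecreasing on $[0,1)$.

Suppose that this ratio is constant. Nested convex bodies of equal volume coincide, so $M_t=\sqrt{1-t^2}\,M_0$ for all $t\in[0,1)$. Choose $i$ with $a_i\neq a_n$. Since $h(M_0,e_i)=1+a_i$, we obtain
$$h(M,e_i+e_n)=\sup_{0\leq t<1}\left\{(1+a_i)\sqrt{1-t^2}+Ht\right\}=\sqrt{(1+a_i)^2+(1+a_n)^2}.$$
On the other hand, $h(M,e_i+e_n)=\sqrt2+\sqrt{a_i^2+a_n^2}$. This is strictly larger, because $(1,1)$ and $(a_i,a_n)$ are not parallel. Hence the ratio is not constant, and Lemma \ref{le:cross} gives
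$$h(\cE_\alpha(M),e_n)>(1+a_n)\,\mathsf e_\alpha(S_n)=h(\cE_\alpha(K),e_n)+h(\cE_\alpha(L),e_n).$$
The final assertion follows from translation equivariance and the equality in \eqref{eq:conj} for homothetic bodies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Let $x$ be a point of $K$ farthest from the origin, and put $u=x/|x|$. Let $X=\ip{\xi_K}u$ have support $[a,b]$, density $f$ and quantile function $q$. Write $\ell=b-a$. The supporting hyperplane with outer normal $u$ meets $K$ only at $x$. Since $n\geq2$, this implies $f(t)\to0$ as $t\uparrow b$.

The function $f\circ q$ is concave on $(0,1)$, because its right derivative is $(\log f)'_+\circ q$, which is nonincreasing. This property of log-concave laws is standard; see \cite{B96}. Hence $q'=1/(f\circ q)$ is convex, and $\psi(s)=q'(s)+q'(1-s)$ is nonincreasing on $(0,1/2]$. Moreover, $\psi$ is unbounded near $0$ and $\int_0^{1/2}\psi=\ell$. Consequently,
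$$q(1-s)-q(s)=\ell-\int_0^s\psi<(1-2s)\ell,~~0<s<1/2.$$
Both $q(1-s)-q(s)$ and $(1-2s)\ell$ are odd about $s=1/2$. Integrating, we obtain for every $\alpha\in(0,1)$ that
$$\mathsf e_\alpha(X)+\mathsf e_\alpha(-X)=\frac1\alpha\int_0^\alpha\big(q(1-s)-q(s)\big)\,\d s<(1-\alpha)\ell.$$
The left-hand side is the width of $\cE_\alpha(K)$ in direction $u$.

Apply Lemma \ref{le:proj} to $\pm u$, with $F$ the line spanned by $u$. The set $K|F$ is a segment of length $\ell$. Hence the width of $\cE_\alpha(K+L_R)$ in direction $u$ tends to $(1-\alpha)\ell$, while that of $\cE_\alpha(L_R)$ tends to $0$. For large $R$, the set $\cE_\alpha(K+L_R)$ is therefore strictly wider than $\cE_\alpha(K)+\cE_\alpha(L_R)$ in direction $u$. Widths are invariant under translations, which proves the claim.
\end{proof}

\section{Proofs for Section \ref{sec:corr}}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If $c\,\tau_{n,\beta}\geq1-\alpha$, then Proposition \ref{pr:sand} gives
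$$\cE_\alpha(K+L)\subseteq(1-\alpha)(K+L)\subseteq c\,\tau_{n,\beta}(K+L)\subseteq c\,\big(\cE_\beta(K)+\cE_\beta(L)\big).$$
Conversely, let $K$ be the convex hull of $B^n\cap e_n^\perp$ and $\pm e_n$, so that $\ip{\xi_K}{e_n}$ has the law of $T_n$. Apply Lemma \ref{le:proj} with $F$ spanned by $u=e_n$. With $L=L_R$ and $R\to\infty$, the support values of the two sides of \eqref{eq:gen} in direction $u$ tend to $1-\alpha$ and $c\,\tau_{n,\beta}$, respectively. This proves necessity.

Part (i) is immediate. For part (ii), note that $\tau_{n,\beta}$ is strictly decreasing in $\beta$. By \eqref{eq:tau}, it equals $1-\alpha$ at the stated value of $\beta$, which is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rev}]
The upper bound follows from Proposition \ref{pr:sand}, since
$$\cE_\alpha(K)+\cE_\alpha(L)\subseteq(1-\alpha)(K+L)\subseteq c_{n,\alpha}\,\cE_\alpha(K+L).$$
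For the lower bound, put $m=\lceil(n+1)/2\rceil$ and $d=n+1-m$, and define
$$K=\left\{(x,y)\in\R^d\times\R^{m-1}:\|x\|_\infty+\|y\|_\infty\leq1\right\},\qquad u=e_1.$$
The $x$-component of $\xi_K$ has density proportional to $(1-\|x\|_\infty)^{m-1}$ on $[-1,1]^d$. It therefore has the law of $\rho W$, where $\rho\sim\mathrm{Beta}(d,m)$ and $W$ is an independent uniform point on the boundary of $[-1,1]^d$. The law of $W_1$ is a mixture of the law of $U$ and the uniform law on $\{-1,1\}$, so $W_1\geq_{\rm cx}U$. Also, $\E\rho=d/(n+1)$. By Jensen's inequality conditionally on $W$,
$$\rho W_1\geq_{\rm cx}\frac d{n+1}W_1\geq_{\rm cx}\frac d{n+1}U.$$
Hence $h(\cE_\alpha(K),u)\geq(1-\alpha)\,d/(n+1)$.

Let $F$ be the $m$-dimensional subspace of the coordinates $(x_1,y)$. Then $K|F=\{|x_1|+\|y\|_\infty\leq1\}$, whose first marginal has the law of $T_m$. Lemma \ref{le:proj} gives $h(\cE_\alpha(K+L_R),u)\to\tau_{m,\alpha}$. Therefore,
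$$c^*_{n,\alpha}\geq\frac d{n+1}\cdot\frac{1-\alpha}{\tau_{m,\alpha}}.$$
For $r\in(0,1)$, the quantity $k(1-r^{1/k})=\int_r^1t^{1/k-1}\,\d t$ increases with $k$. By \eqref{eq:tau} and \eqref{eq:sym}, it follows that $m\,\tau_{m,\alpha}\leq n\,\tau_{n,\alpha}$. Finally, $dm=\lfloor(n+1)^2/4\rfloor\geq n(n+1)/4$. Thus
$$c^*_{n,\alpha}\geq\frac{dm}{n(n+1)}\,c_{n,\alpha}\geq\frac{c_{n,\alpha}}4.$$

The same comparisons justify Example \ref{ex:var}. The first coordinate of $\xi_K$ has variance at least $d^2/(3(n+1)^2)$. By the proof of Lemma \ref{le:proj}, the variance of the first coordinate of $\xi_{K+L_R}$ tends to $\E T_m^2=2/((m+1)(m+2))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:BM}]
Fix $u\neq0$, and write $q_M$ for the quantile function of $\ip{\xi_M}u$. For $s\in(0,1)$, the caps
$$\{x\in K:\ip xu\geq q_K(1-s)\}\quad\text{and}\quad\{x\in L:\ip xu\geq q_L(1-s)\}$$
have volumes $s|K|$ and $s|L|$. By the Brunn--Minkowski inequality, their sum has volume at least $s|K+L|/\kappa$. This sum lies in the part of $K+L$ where $\ip xu\geq q_K(1-s)+q_L(1-s)$. Hence
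$$q_{K+L}(1-s/\kappa)\geq q_K(1-s)+q_L(1-s).$$
Averaging over $s\in(0,\alpha)$ and using \eqref{eq:supp} proves the inclusion. For positively homothetic bodies, $\kappa=1$ and equality follows from affine equivariance.
\end{proof}

\section{Proofs for Section \ref{sec:zon}}\label{app:zon}

We first recall the tiling of a zonotope, with a proof in the form that we need. For $\omega\in\R^N$ and a basis $B$, let $y_B\in\R^n$ solve $\ip{y_B}{v_i}=\omega_i$ for all $i\in B$. Put
$$r_j(B)=\ip{y_B}{v_j}-\omega_j.$$
Then $r_i(B)=0$ for $i\in B$. For $j\notin B$, the quantity $r_j(B)$ is a nonzero linear function of $\omega$. We may therefore fix $\omega$ so that $r_j(B)\neq0$ for every basis $B$ and every $j\notin B$. Write $\varepsilon_j(B)=\sgn r_j(B)$.

\begin{lemma}\label{le:tile}
The parallelepipeds
$$Z_B=\sum_{j\notin B}\varepsilon_j(B)v_j+\sum_{i\in B}[-v_i,v_i],$$
indexed by the bases $B$, have union $Z$ and pairwise disjoint interiors.
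\end{lemma}

\begin{proof}
Clearly $Z_B\subseteq Z$. For $x\in Z$, consider the convex function
$$y\mapsto\sum_{j=1}^N|\ip y{v_j}-\omega_j|-\ip yx.$$
It is bounded below because $\ip yx\leq\sum_j|\ip y{v_j}|$. It is affine on each cell of the arrangement of hyperplanes $\ip y{v_j}=\omega_j$. These cells contain no lines, since the vectors $v_j$ span $\R^n$. Hence the minimum is attained at a vertex of the arrangement, that is, at some $y_B$. The subdifferential at $y_B$ is $Z_B-x$, so $x\in Z_B$.

For disjointness, let $x=\sum_ja_jv_j$, where $a_j=\varepsilon_j(B)$ for $j\notin B$ and $|a_i|<1$ for $i\in B$. If $a'\in[-1,1]^N$ also satisfies $x=\sum_ja'_jv_j$, then
$$\ip\omega{a'-a}=-\sum_{j\notin B}r_j(B)(a'_j-a_j)=\sum_{j\notin B}|r_j(B)|\big(1-\varepsilon_j(B)a_j'\big)\geq0.$$
Equality forces $a'_j=a_j$ for all $j\notin B$, and hence $a'=a$. Thus $a$ is the unique minimizer of $\ip\omega\cdot$ among the representations of $x$. It follows that $x$ determines $B=\{i:|a_i|<1\}$.
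\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zon}]
Fix $u\in\R^n$ and put $z_i=\ip{v_i}u$. The tile $Z_B$ has volume $2^nD_B$, and the coordinates of a uniform point of $Z_B$ along its edges are independent and uniform. By Lemma \ref{le:tile},
\begin{align}
\E\ip{\xi_Z}u^2&=\frac1D\sum_BD_B\Bigg[\frac13\sum_{i\in B}z_i^2+\Bigg(\sum_{j\notin B}\varepsilon_j(B)z_j\Bigg)^2\Bigg]\notag\\
&=\sum_{i=1}^N\left(1-\frac23p_i\right)z_i^2+\frac1D\sum_TC_T.\label{eq:split}
\end{align}
Here $T$ runs over the sets of $n+2$ indices whose vectors span $\R^n$, and
$$C_T=\sum_{(j,k)}D_{B_{jk}}\,\varepsilon_j(B_{jk})\,\varepsilon_k(B_{jk})\,z_jz_k,\qquad B_{jk}=T\setminus\{j,k\}.$$
The last sum runs over the ordered pairs of distinct $j,k\in T$ for which $B_{jk}$ is a basis. We show that each $C_T$ is nonnegative.

Fix $T$. The space $W=\{\lambda\in\R^T:\sum_{i\in T}\lambda_iv_i=0\}$ has dimension two. Choose a nonzero $\mu\in W$ with $\sum_{i\in T}\omega_i\mu_i=0$, and extend it to a basis $(\lambda,\mu)$ of $W$. The maximal minors of a matrix of full row rank are proportional, up to sign, to the complementary minors of a basis of its kernel. Hence there is $\kappa_T>0$ such that, for all distinct $j,k\in T$,
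\begin{equation}\label{eq:minor}
|\det(v_i)_{i\in B_{jk}}|=\kappa_T\,|\lambda_j\mu_k-\lambda_k\mu_j|.
\end{equation}

Suppose that $B=B_{jk}$ is a basis. Since $r_i(B)=0$ for $i\in B$,
$$r_j(B)\mu_j+r_k(B)\mu_k=\sum_{i\in T}r_i(B)\mu_i=\Big\langle y_B,\sum_{i\in T}\mu_iv_i\Big\rangle-\sum_{i\in T}\omega_i\mu_i=0.$$
By \eqref{eq:minor}, $\mu_j$ and $\mu_k$ are not both zero. Since $r_j(B)$ and $r_k(B)$ are nonzero, both $\mu_j$ and $\mu_k$ must be nonzero, and
$$\varepsilon_j(B)\varepsilon_k(B)=-\sgn(\mu_j\mu_k).$$
Let $T'=\{i\in T:\mu_i\neq0\}$. For $i\in T'$, put $t_i=\lambda_i/\mu_i$ and $b_i=\mu_iz_i$. By \eqref{eq:minor}, the term of $C_T$ indexed by $(j,k)$ equals $-\kappa_Tb_jb_k|t_j-t_k|$. If $j,k\in T'$ are distinct and $B_{jk}$ is not a basis, then \eqref{eq:minor} gives $t_j=t_k$, so this expression vanishes. Therefore,
$$C_T=-\kappa_T\sum_{j,k\in T'}b_jb_k|t_j-t_k|.$$

The coefficients sum to zero, because $\sum_{i\in T'}b_i=\ip{\sum_{i\in T}\mu_iv_i}u=0$. Let $I_i(s)$ be the indicator of $t_i\leq s$. Then $|t_j-t_k|=\int_\R(I_j-I_k)^2\,\d s$, and
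$$\sum_{j,k\in T'}b_jb_k(I_j-I_k)^2=-2\Bigg(\sum_{i\in T'}b_iI_i\Bigg)^2.$$
Substituting into \eqref{eq:split}, we obtain the identity
\begin{equation}\label{eq:ident}
\E\ip{\xi_Z}u^2=\sum_{i=1}^N\left(1-\frac23p_i\right)\ip{v_i}u^2+\frac2D\sum_T\kappa_T\int_\R\Bigg\langle\sum_{i\in T':\,t_i\leq s}\mu_iv_i,\;u\Bigg\rangle^2\d s,
\end{equation}
where $\mu$ and the numbers $t_i$ depend on $T$ but not on $u$. Since $\xi_Z$ is centered, this proves the first inequality. If $N\leq n+1$, the sum over $T$ is empty. The second inequality follows from $p_i\leq1$ and $\Cov(\xi_{[-v_i,v_i]})=v_iv_i^\top/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:zon}]
For $p\in[0,1]$, we have $(1+2p)(1-2p/3)=1+\frac43p(1-p)\geq1$. Put $z_i=\ip{v_i}u$ and $\sigma^2=\E\ip{\xi_Z}u^2$. The Cauchy--Schwarz inequality and Theorem \ref{th:zon} give
$$h(Z,u)^2=\Bigg(\sum_{i=1}^N|z_i|\Bigg)^2\leq\sum_{i=1}^N(1+2p_i)\cdot\sum_{i=1}^N\left(1-\frac23p_i\right)z_i^2\leq(N+2n)\sigma^2.$$
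This proves \eqref{eq:rad} and the radius bound.

Let $u\neq0$ and $X=\ip{\xi_Z}u$. The variable $|X|$ has a log-concave density on $[0,\infty)$, and hence an increasing hazard rate. Every nonnegative variable with an increasing hazard rate has second moment at most twice its squared mean; see \cite{BMP63}. Thus $\E|X|\geq\sigma/\sqrt2$. For $\alpha\leq1/2$, we have $\mathsf e_\alpha(X)\geq\mathsf e_{1/2}(X)=\E|X|$. For $\alpha>1/2$, \eqref{eq:sym} gives $\mathsf e_\alpha(X)\geq\frac{1-\alpha}\alpha\,\E|X|$. In both cases,
$$h(\cE_\alpha(Z),u)\geq\frac{(1-\alpha)\,\sigma}{\sqrt2}\geq\frac{(1-\alpha)\,h(Z,u)}{\sqrt{2(N+2n)}}.$$
Since $\cE_\alpha([-v_i,v_i])=(1-\alpha)[-v_i,v_i]$, the left-hand side of \eqref{eq:zonrev} equals $(1-\alpha)Z$, and \eqref{eq:zonrev} follows.
\end{proof}

\end{document}
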